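\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\rm(\roman*),leftmargin=1cm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\OP}{\mathcal{OP}}
\newcommand{\qm}{\curlywedge}
\newcommand{\cat}{\mathbin{|}}
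\newcommand{\restr}{\rfloor}
\newcommand{\one}{\hat{1}}
\newcommand{\uX}{\underline{X}}
\newcommand{\ui}{\underline{i}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}

\title{Vanishing of Mixed Cumulants in Spreadability Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hasebe and Lehner characterized independence in a spreadability system by an
expansion of mixed cumulants with Goldberg coefficients as weights. We prove a
criterion without correction terms. Every spreadability system carries left and
right cumulants, and independence holds if and only if the mixed ones vanish,
the side being determined by the first argument of a block. For exchangeability
systems both families are Lehner's cumulants; for monotone independence they are
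the free and the Boolean cumulants. The criterion is optimal: any cumulant
functional fails to vanish universally for at least a fraction $1/k$ of the
orderings of $k$ independent groups, and the functionals attaining this bound
correspond bijectively to the precells of Epstein, Glaser and Stora. Finally we
show that in the original expansion almost all Goldberg coefficients which are
not annihilated by the known symmetry are nonzero. This answers a question of
Van-Brunt and Visser on the Campbell-Baker-Hausdorff series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background: independence and mixed cumulants}

Classical, free and Boolean independence can each be recognized by the identities
\begin{equation}\label{V}
K_n(X_1,X_2,\dots,X_n)=0,\tag{V}
\end{equation}
required whenever the arguments come from at least two of the given subalgebras.
Lehner \cite{Leh04} extended this criterion to all exchangeability systems.
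It breaks down when independence depends on the order of the subalgebras. The
monotone cumulants of Hasebe and Saigo \cite{HS11} do not satisfy \eqref{V}, and
the absence of such a criterion is a well known obstacle in monotone
probability; see for instance the introduction of \cite{GV23}.

Hasebe and Lehner \cite{HL} gave a common framework for all these notions. A
\emph{spreadability system} $\cS$ provides moments $\phi_\pi$ indexed by ordered
set partitions $\pi\in\OP_n$, a notion of independence, and a unique family of
extensive cumulants $K_\pi$, with
\begin{equation}\label{eq:K}
K_n=\sum_{\sigma\in\OP_n}\frac{(-1)^{|\sigma|-1}}{|\sigma|}\,\phi_\sigma .
\end{equation}
Their substitute for \eqref{V} is \cite[Theorem~5.6]{HL}: subalgebras
$(\cA_i)_{i\in I}$ are independent if and only if
\begin{equation}\label{G}
K_\pi(X_1,\dots,X_n)=\sum_{\tau\le\pi}g(\tau,\eta,\pi)\,K_\tau(X_1,\dots,X_n)
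\tag{G}
\end{equation}
for all $\pi$ and all $X_k\in\cA_{i_k}$, where $\eta$ is the ordered kernel of
$(i_1,\dots,i_n)$. The weights are products of \emph{Goldberg coefficients}
$g(w)$, the coefficients of words $w$ in the Campbell-Baker-Hausdorff series
\cite{Gol56}. Lehner, Novelli and Thibon \cite{LNT20} explained \eqref{G} through
the action of the Eulerian idempotents on the Solomon-Tits algebra and found
one-parameter versions.

Little is known about which terms actually occur in \eqref{G}. A symmetry forces
$g(w)=0$ if $w$ has even length and equally many ascents and descents, and
$g(w)\ne0$ for nonconstant words of prime length \cite[Proposition~5.24]{HL}.
For two letters, Van-Brunt and Visser \cite{VV16} settled the lengths $p$ and
$p+1$ with $p$ prime. They asked whether the proportion of nonzero coefficients
among the words of length $s$ has lower limit $1/2$.

\subsection{Main objectives of the present paper}

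Our first goal is to replace \eqref{G} by a criterion of the form \eqref{V},
valid in every spreadability system, and to determine how much vanishing is
possible at all. The price is that extensivity must be given up and that two
families of cumulants are needed. We prove that neither can be avoided.

The idea comes from quantum field theory. The definition of independence in
\cite{HL} has the same form as the causal factorization of time-ordered
products, and causal factorization is classically converted into support
properties of retarded and advanced products \cite{EGS76,DF04}. Our left and
right cumulants are the analogues of these two products. The underlying elements
of the Solomon-Tits algebra, and their annihilation property
(Lemma~\ref{lem:EGS}), are due to Epstein, Glaser and Stora \cite{EGS76,Eps16}.
They reappear as Dynkin elements in the work of Aguiar and Mahajan \cite{AM17};
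see also \cite{Nor20}. In the monotone case our recursions become the
half-shuffle equations of Ebrahimi-Fard and Patras \cite{EFP18}. To our
knowledge the independence criterion, the sharp bound, and the classification of
the extremal functionals are new. The classification is a converse to the lemma
of Epstein, Glaser and Stora.

Our second goal is to determine, in all large degrees, almost all of the terms
which occur in \eqref{G}. The answer is asymptotic; we do not list the
exceptional zeros.

\subsection{Main results and structure of the paper}

The combinatorics of ordered set partitions is collected in
Appendix~\ref{app}. Section~\ref{sec:spread} recalls spreadability systems and
translates universal identities into the Solomon-Tits algebra.

In Section~\ref{sec:LR} we introduce the \emph{left} and \emph{right cumulants}
\[
L_n=\sum_{\substack{\sigma\in\OP_n\\ 1\in\text{first block}}}(-1)^{|\sigma|-1}\phi_\sigma,
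\qquad
R_n=\sum_{\substack{\sigma\in\OP_n\\ 1\in\text{last block}}}(-1)^{|\sigma|-1}\phi_\sigma
\]
and their partitioned versions $L_\pi$, $R_\pi$. They satisfy moment-cumulant
formulas in which every coefficient is $1$.

In Section~\ref{sec:vanish} we prove the main theorem (Theorem~\ref{thm:main}):
subalgebras $(\cA_i)_{i\in I}$ are independent if and only if for all
$X_k\in\cA_{i_k}$ and all $\pi$
\begin{equation}\label{LR}
\begin{aligned}
L_\pi(X_1,\dots,X_n)&=0&&\text{whenever $i_k>i_{\min P}$ for some $k\in P\in\pi$,}\\
R_\pi(X_1,\dots,X_n)&=0&&\text{whenever $i_k<i_{\min P}$ for some $k\in P\in\pi$.}
\end{aligned}\tag{LR}
\end{equation}
For exchangeability systems this is Lehner's criterion. For associative
universal products only $L_n$ and $R_n$ are needed. In particular, monotone
independence is characterized by the vanishing of certain mixed free and Boolean
cumulants (Corollary~\ref{cor:mono}).

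Section~\ref{sec:opt} shows that \eqref{LR} is optimal. Split the arguments into
$k$ independent groups. Then any universal cumulant functional fails to vanish,
in some spreadability system, for at least $(k-1)!$ of the $k!$ orderings of the
groups. Both $L_n$ and $R_n$ attain this bound for all splittings at once, and
we find all functionals which do so (Theorem~\ref{thm:opt}). Their number is
doubly exponential in $n$.

In Section~\ref{sec:gold} we return to \eqref{G}. Among the permutations of a
multiset of size $s$ with two letters of positive density, the zeros of $g$ not
explained by symmetry have proportion $O(s^{-1/2}\log^2s)$
(Theorem~\ref{thm:gold}). Consequently the proportion of nonzero coefficients in
degree $s$ of $\log(e^{a_1}e^{a_2})$ tends to $1$ for odd $s$ and to $1/2$ for
even $s$. This answers the question of \cite{VV16} affirmatively.

Some open problems are stated in Section~\ref{sec:open}.

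\section{Spreadability systems and independence}\label{sec:spread}

\subsection{Notation and terminology}

Algebras are complex and associative, and need not be unital. We fix a linear
map $\phi\colon\cA\to\cB$ between algebras and abbreviate
$\uX=(X_1,\dots,X_n)$ and $\ui=(i_1,\dots,i_n)$. For $P\subseteq[n]$ the symbol
$X_P$ denotes the ordered product of the $X_k$, $k\in P$, when it is an argument
of $\phi$, and the corresponding subtuple when it is an argument of a
multilinear functional.

\begin{definition}[\cite{HL}]
A \emph{spreadability system} $\cS$ for $(\cA,\phi)$ consists of an algebra
$\cU$, a linear map $\tilde\phi\colon\cU\to\cB$ and homomorphisms
$X\mapsto X^{(i)}$ from $\cA$ to $\cU$, $i\in\N$, such that
$\tilde\phi(X^{(i)})=\phi(X)$ and such that
\[
\phi_\pi(\uX):=\tilde\phi(X_1^{(i_1)}\cdots X_n^{(i_n)}),\qquad\pi=\kappa(\ui),
\]
depends on $\ui$ only through its ordered kernel $\pi$. It is an
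\emph{exchangeability system} if $\phi_\pi$ depends only on the underlying set
partition $\bar\pi$.

Subalgebras $(\cA_i)_{i\in I}$, $I\subseteq\N$, are \emph{$\cS$-independent} if
\begin{equation}\label{eq:indep}
\phi_\pi(\uX)=\phi_{\pi\qm\kappa(\ui)}(\uX)
\end{equation}
for all $n$, all $\ui\in I^n$, all $X_k\in\cA_{i_k}$ and all $\pi\in\OP_n$. In
this situation we call $\uX$ an \emph{independent tuple of type} $\kappa(\ui)$.
\end{definition}

For an element $z=\sum_\sigma z_\sigma\sigma$ of the Solomon-Tits algebra
$\cT_n$ we put $\phi_z=\sum_\sigma z_\sigma\phi_\sigma$. As in \cite{HL}, these
functionals are extended to copies by
$\phi_z(X_1^{(i_1)},\dots,X_n^{(i_n)}):=\phi_{z\qm\kappa(\ui)}(\uX)$.

\subsection{Universal identities}

\begin{prop}\label{prop:univ}
Let $z\in\cT_n$ and $\eta\in\OP_n$. The functional $\phi_z$ vanishes on all
independent tuples of type $\eta$ in all spreadability systems if and only if
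$z\qm\eta=0$.
\end{prop}

\begin{proof}
Sufficiency follows from \eqref{eq:indep} by linearity. Suppose that
$z\qm\eta\ne0$ and choose a linear form $f$ on $\cT_n$ with $f(z\qm\eta)\ne0$.
Let $\cA$ and $\cU$ be the nonunital free algebras generated by $x_k$ and by
$x_k^{(i)}$ respectively, where $k\in[n]$ and $i\in\N$. Put
\[
\tilde\phi(x_1^{(j_1)}x_2^{(j_2)}\cdots x_n^{(j_n)})=f(\kappa(j_1,\dots,j_n)\qm\eta)
\]
and let $\tilde\phi$ vanish on all other monomials. With
$\phi(X)=\tilde\phi(X^{(1)})$ this is a spreadability system.

Let $\cA_i$ be generated by the $x_k$ with $k$ in the $i$th block of $\eta$.
Consider monomials $Y_a\in\cA_{c_a}$, $a\in[m]$, and $\pi\in\OP_m$. If
$Y_1\cdots Y_m\ne x_1\cdots x_n$, both sides of \eqref{eq:indep} are zero.
Otherwise $\phi_\pi(Y_1,\dots,Y_m)=f(\pi'\qm\eta)$, where $\pi'\in\OP_n$ arises
from $\pi$ by replacing each $a$ with the positions occupied by $Y_a$. The map
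$\pi\mapsto\pi'$ preserves $\qm$ and sends $\kappa(c_1,\dots,c_m)$ to $\eta$.
Since $\eta\qm\eta=\eta$, equation \eqref{eq:indep} holds again. Thus
$(x_1,\dots,x_n)$ is an independent tuple of type $\eta$, and
$\phi_z(x_1,\dots,x_n)=f(z\qm\eta)\ne0$.
\end{proof}

\section{Left and right cumulants}\label{sec:LR}

\subsection{Definition and moment-cumulant formulas}

\begin{definition}
For a finite nonempty set $V\subseteq\N$ let $\ell_V$ (resp.\ $r_V$) be the sum
of $(-1)^{|\sigma|-1}\sigma$ over all $\sigma\in\OP_V$ whose first (resp.\ last)
block contains $\min V$. For $\pi=(P_1,\dots,P_p)\in\OP_n$ define the
concatenations
\[
\ell_\pi=\ell_{P_1}\cat\cdots\cat\ell_{P_p},\qquad
r_\pi=r_{P_1}\cat\cdots\cat r_{P_p}.
\]
The \emph{left} and \emph{right cumulants} are $L_\pi=\phi_{\ell_\pi}$ and
$R_\pi=\phi_{r_\pi}$. For $\pi=\one_n$ we write $L_n$ and $R_n$.
\end{definition}

Both $\ell_\pi$ and $r_\pi$ equal $\pi$ plus a combination of partitions
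$\sigma<\pi$. Hence both families satisfy the multilinearity and universality
axioms (S1) and (S2) of \cite[Definition~3.5]{HL}.

\begin{example}
Writing $i_1i_2\dots i_n$ for $\kappa(\ui)$, we have $L_2=\phi_{11}-\phi_{12}$,
$R_2=\phi_{11}-\phi_{21}$ and
\begin{align*}
L_3&=\phi_{111}-\phi_{112}-\phi_{121}-\phi_{122}+\phi_{123}+\phi_{132},\\
R_3&=\phi_{111}-\phi_{211}-\phi_{212}-\phi_{221}+\phi_{312}+\phi_{321}.
\end{align*}
\end{example}

\begin{lemma}\label{lem:rec}
Let $v=\min V$.
\begin{enumerate}
\item\label{it:rec} We have
$\displaystyle\one_V=\sum_{v\in A\subseteq V}\ell_A\cat\one_{V\setminus A}
=\sum_{v\in A\subseteq V}\one_{V\setminus A}\cat r_A$.
\item\label{it:prim} If $V$ is the disjoint union of nonempty sets $S$ and $T$,
then $r_V$ is annihilated by the linear map
$\Delta\colon\sigma\mapsto\sigma\restr_S\otimes\sigma\restr_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:rec} The first sum involves only partitions $\sigma$ with $v$ in the
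first block. If such a $\sigma$ has at least two blocks, it occurs twice with
opposite signs: for $A=V$, and for $A$ the complement of its last block. Only
$\one_V$ remains. The second sum is treated in the same way.

\ref{it:prim} We use induction on $|V|$ and may assume that $v\in S$. Apply
$\Delta$ to the second sum in \ref{it:rec}. The terms with $A\ne V$ and
$A\cap T\ne\emptyset$ vanish by the induction hypothesis. By \ref{it:rec} for
$S$, the terms with $A\subseteq S$ add up to
$\one_S\otimes\one_T=\Delta(\one_V)$. Hence the remaining term $\Delta(r_V)$ is
zero.
\end{proof}

\begin{prop}[Moment-cumulant formulas]\label{prop:mc}
For $\pi\in\OP_n$, the moment $\phi_\pi$ is the sum of $L_\sigma$ over all
$\sigma\le\pi$ such that, inside each block of $\pi$, the blocks of $\sigma$ are
ordered by increasing minima. The same holds for $R_\sigma$ with decreasing
minima. In particular, if $\rho^\uparrow$ and $\rho^\downarrow$ denote these two
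orderings of a set partition $\rho$, then
\[
\phi(X_1\cdots X_n)=\sum_{\rho\in\SP_n}L_{\rho^\uparrow}(\uX)
=\sum_{\rho\in\SP_n}R_{\rho^\downarrow}(\uX).
\]
\end{prop}

\begin{proof}
Iterating Lemma~\ref{lem:rec}\ref{it:rec} gives
$\one_V=\sum_\rho\ell_{\rho^\uparrow}=\sum_\rho r_{\rho^\downarrow}$, where
$\rho$ runs over the set partitions of $V$. Concatenate these identities over
the blocks $V$ of $\pi$.
\end{proof}

\subsection{Examples}

\begin{prop}\label{prop:ex}\
\begin{enumerate}
\item\label{it:exch} In an exchangeability system, $L_\pi$ and $R_\pi$ both equal
Lehner's cumulant $\sum_{\rho\le\bar\pi}\mu(\rho,\bar\pi)\phi_\rho$, where $\mu$
is the M\"obius function of $\SP_n$.
\item\label{it:mono} In the scalar monotone spreadability system, $L_n$ is the
$n$th free cumulant and $R_n$ is the $n$th Boolean cumulant of $\phi$.
\end{enumerate}
\end{prop}

\begin{proof}
\ref{it:exch} If $\rho$ has $k_P$ blocks inside $P\in\pi$, then
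$\prod_P(k_P-1)!$ orderings of $\rho$ occur in $\ell_\pi$, and equally many in
$r_\pi$. Each has sign $\prod_P(-1)^{k_P-1}$, so the total is
$\mu(\rho,\bar\pi)$.

\ref{it:mono} A monotone moment is evaluated by repeatedly extracting the
expectation of a factor whose upper index exceeds those of its neighbours
\cite[Section~2.3]{HL}. Therefore, for $\sigma\in\OP_A$ and
$\tau\in\OP_{[n]\setminus A}$,
\begin{equation}\label{eq:monofac}
\phi_{\sigma\cat\tau}(\uX)=\phi_\sigma(X_A)\prod_J\phi_{\tau\restr_J}(X_J),
\end{equation}
where $J$ runs over the maximal intervals of $[n]\setminus A$. The first
identity of Lemma~\ref{lem:rec}\ref{it:rec} now reads
\[
\phi(X_1\cdots X_n)=\sum_{1\in A\subseteq[n]}L_{|A|}(X_A)\prod_J\phi(X_J).
\]
This is the recursion which determines the free cumulants \cite{NS06}.

For the second identity we evaluate $\one_{[n]\setminus A}\cat r_A$ by
\eqref{eq:monofac}, where now the maximal intervals of $A$ appear. Suppose that
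$A$ is not an interval and let $S$ be its first maximal interval. The value at
$\one_{[n]\setminus A}\cat\tau$ depends only on $\tau\restr_S$ and
$\tau\restr_{A\setminus S}$, so the term vanishes by
Lemma~\ref{lem:rec}\ref{it:prim}. What remains is
\[
\phi(X_1\cdots X_n)=\sum_{k=1}^nR_k(X_1,\dots,X_k)\,\phi(X_{k+1}\cdots X_n),
\]
with last factor $1$ for $k=n$. This recursion determines the Boolean cumulants
\cite{SW97}.
\end{proof}

\section{Vanishing of mixed cumulants}\label{sec:vanish}

\subsection{The criterion for general spreadability systems}

\begin{definition}
Given $\ui\in\N^n$, a set $P\subseteq[n]$ is \emph{rising} if $i_k>i_{\min P}$
for some $k\in P$, and \emph{falling} if $i_k<i_{\min P}$ for some $k\in P$. It
is \emph{mixed} if $k\mapsto i_k$ is not constant on $P$, that is, if $P$ is
rising or falling or both.
\end{definition}

\begin{lemma}\label{lem:kill}
Let $\eta=\kappa(\ui)$ and $\pi\in\OP_n$. If $\pi$ has a rising block, then
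$\ell_\pi\qm\eta=0$. If $\pi$ has a falling block, then $r_\pi\qm\eta=0$.
\end{lemma}

\begin{proof}
If $P\in\pi$ is rising, then $\{k\in P:i_k\le i_{\min P}\}$ is a cut of
$\eta\restr_P$ which contains $\min P$. By Example~\ref{ex:pointed} and
Lemma~\ref{lem:EGS} we get $\ell_P\qm\eta\restr_P=0$. If $P$ is falling, then
$\{k\in P:i_k<i_{\min P}\}$ is a cut which does not contain $\min P$, and
likewise $r_P\qm\eta\restr_P=0$. Both claims now follow from \eqref{eq:cat}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cS$ be a spreadability system for $(\cA,\phi)$. Subalgebras
$(\cA_i)_{i\in I}$, $I\subseteq\N$, are $\cS$-independent if and only if for all
$n$, all $\ui\in I^n$, all $X_k\in\cA_{i_k}$ and all $\pi\in\OP_n$
\begin{align*}
L_\pi(\uX)&=0\quad\text{whenever $\pi$ has a rising block,}\\
R_\pi(\uX)&=0\quad\text{whenever $\pi$ has a falling block.}
\end{align*}
\end{theorem}

\begin{proof}
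Fix $\ui$ and $\uX$, and put $\eta=\kappa(\ui)$. Independence gives
$\phi_z(\uX)=\phi_{z\qm\eta}(\uX)$ for all $z\in\cT_n$, so the conditions are
necessary by Lemma~\ref{lem:kill}.

Conversely, assume the conditions and set
$d_\pi=\phi_\pi(\uX)-\phi_{\pi\qm\eta}(\uX)$. We prove $d_\pi=0$ by induction
over the poset $\OP_n$. If $\pi$ has no mixed block, then $\pi\qm\eta=\pi$ and
there is nothing to show. Otherwise let $z=\ell_\pi$ if $\pi$ has a rising
block, and $z=r_\pi$ if it has none. Then $\phi_z(\uX)=0$ by assumption, and
$z\qm\eta=0$ by Lemma~\ref{lem:kill}. Since
$z=\pi+\sum_{\sigma<\pi}z_\sigma\sigma$, the induction hypothesis yields
\[
0=\phi_z(\uX)-\phi_{z\qm\eta}(\uX)=d_\pi+\sum_{\sigma<\pi}z_\sigma d_\sigma=d_\pi.
\qedhere
\]
\end{proof}

\begin{remark}
The proof uses one equation for each $\pi$ with a mixed block. The corresponding
elements $z$ have distinct leading terms and form a basis of the kernel of
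$z\mapsto z\qm\eta$. Thus \eqref{G} and \eqref{LR} describe the same space of
relations, but every relation in \eqref{LR} has a single term. For example, let
$X,Z\in\cA_1$ and $Y\in\cA_2$. Then \eqref{G} expresses $K_3(X,Y,Z)$ through
eight other cumulants \cite[Example~5.26]{HL}, whereas \eqref{LR} says that
$L_3(X,Y,Z)=0$.
\end{remark}

\subsection{Universal products}

Let $\odot$ be a universal product of $d$-tuples $(\phi^1,\dots,\phi^d)$ of
scalar functionals which has the restriction property, is associative, and has
universal coefficients \cite[Section~2.3]{HL}. The monotone and the
conditionally monotone product are examples. Such a product defines
spreadability systems $\cS^1,\dots,\cS^d$, and we need two facts about them.
First, $\odot$-independence is equivalent to $\cS^j$-independence for all $j$
\cite[Proposition~2.18]{HL}. Second, having universal coefficients means that
$\phi^j_\sigma(\uX)$ is a fixed polynomial in the moments $\phi^{j'}(X_Q)$, where
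$Q$ runs over the nonempty subsets of the blocks of $\sigma$.

\begin{corollary}\label{cor:univ}
Subalgebras $(\cA_i)_{i\in I}$ are $\odot$-independent if and only if for all
$j\in[d]$, all $n$ and all $X_k\in\cA_{i_k}$ we have $L^j_n(\uX)=0$ whenever
$i_1<\max_ki_k$, and $R^j_n(\uX)=0$ whenever $i_1>\min_ki_k$.
\end{corollary}

\begin{proof}
Necessity is contained in Theorem~\ref{thm:main}. For sufficiency we may assume
that $I$ is finite. Let $(\psi^1,\dots,\psi^d)$ be the $\odot$-product of the
restrictions of $(\phi^1,\dots,\phi^d)$ to the $\cA_i$, defined on the free
product of the $\cA_i$. There the $\cA_i$ are $\odot$-independent, so the
vanishing conditions hold for $\psi$ too.

We show $\phi^j(X_1\cdots X_n)=\psi^j(X_1\cdots X_n)$ for all $j$ by induction
on $n$. For constant $\ui$ this is the restriction property. Otherwise one of
$L_n^j$, $R_n^j$ vanishes at $\uX$ for both $\phi$ and $\psi$. This expresses
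the two moments by the same polynomial in moments of smaller order.
\end{proof}

Combining this with Proposition~\ref{prop:ex}\ref{it:mono} we obtain a vanishing
criterion for monotone independence.

\begin{corollary}\label{cor:mono}
Subalgebras $(\cA_i)_{i\in I}$ are monotone independent if and only if for all
$X_k\in\cA_{i_k}$ the free cumulant of $(X_1,\dots,X_n)$ vanishes whenever
$i_1<\max_ki_k$, and the Boolean cumulant vanishes whenever $i_1>\min_ki_k$.
\end{corollary}

Related expansions of monotone mixed moments in terms of the Boolean, resp.\ free,
cumulants of the individual algebras can be found in \cite{JL20} and
\cite{GJ26}.

\section{Optimal cumulants and precells}\label{sec:opt}

\subsection{A sharp bound and its extremal cases}

Call $z\in\cT_n$ \emph{normalized} if the coefficient of $\one_n$ in $z$ is $1$.
The universality axiom of \cite{HL} says that the $n$th cumulant is $\phi_z$ for
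some normalized $z$. By Proposition~\ref{prop:univ}, its vanishing properties
are described by the set of $\eta$ with $z\qm\eta=0$. Precells $\cF$ and the
elements $D_\cF$ are defined in Appendix~\ref{app:precell}.

\begin{theorem}\label{thm:opt}
Let $z\in\cT_n$ be normalized.
\begin{enumerate}
\item\label{it:bound} If $\rho\in\SP_n$ has $k$ blocks, then $z\qm\eta\ne0$ for
at least $(k-1)!$ of the $k!$ orderings $\eta$ of $\rho$.
\item\label{it:class} The following are equivalent:
\begin{enumerate}[label=\rm(\alph*)]
\item equality holds in \ref{it:bound} for every $\rho$;
\item equality holds in \ref{it:bound} for every $\rho$ with two blocks;
\item $z=D_\cF$ for a precell $\cF$ on $[n]$.
\end{enumerate}
In this case $z\qm\eta=0$ if and only if $\eta$ has a cut in $\cF$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{it:bound} Let $W\subseteq\cT_n$ be the span of the orderings of $\rho$, and
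let $p\colon\cT_n\to W$ be the projection which kills all other basis elements.
Regard an ordering as a word whose letters are the blocks of $\rho$. The
multilinear Lie polynomials in these letters form a subspace
$\Lambda\subseteq W$ of dimension $(k-1)!$, and they are primitive for the
unshuffle coproduct \cite{Reu93}.

We claim that $p(\sigma\qm\lambda)=0$ for $\lambda\in\Lambda$ and
$\sigma\ne\one_n$. If $\rho\not\le\bar\sigma$, then all terms of
$\sigma\qm\lambda$ are strictly finer than $\rho$, and $p$ kills them. If
$\rho\le\bar\sigma$, let $S$ be the first block of $\sigma$. It is a union of
some but not all blocks of $\rho$. Hence $\eta_S\qm\lambda$ is the concatenation
of a nontrivial component of the coproduct of $\lambda$, and is zero. Therefore
$\sigma\qm\lambda=\sigma\qm\eta_S\qm\lambda=0$.

It follows that the endomorphism $\eta\mapsto p(z\qm\eta)$ of $W$ is the
identity on $\Lambda$. Its rank is thus at least $(k-1)!$, so at least $(k-1)!$
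basis vectors have nonzero image.

\ref{it:class} (c)$\Rightarrow$(a). Two different cyclic rotations of an
ordering of $\rho$ have the form $\alpha\cat\beta$ and $\beta\cat\alpha$. They
have complementary cuts, one of which lies in $\cF$. So each of the $(k-1)!$
rotation classes contains at most one ordering without a cut in $\cF$. All other
orderings annihilate $D_\cF$ by Lemma~\ref{lem:EGS}. Together with
\ref{it:bound} this proves (a) and the last assertion.

(a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c). Let $\cF$ be the family of splits $S$ with $z\qm\eta_S=0$.
By (b) it satisfies \ref{P1}. Let $C$ be a cut of some $\sigma\in\OP_n$. If
$C\in\cF$, then $C$ is the only $C$-ascent of $\sigma$, and
Lemma~\ref{lem:fibre} gives $z_\sigma=-z_{\sigma\setminus\{C\}}$. If
$C\notin\cF$, then $S=[n]\setminus C$ lies in $\cF$ and $\sigma$ has no
$S$-ascent, so the same lemma gives $z_\sigma=0$. Since $z$ is normalized,
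induction on $|\sigma|$ shows that $z=D_\cF$.

It remains to verify \ref{P2}. Suppose that $S,T\in\cF$, while neither $S\cap T$
nor $S\cup T$ belongs to $\cF$. Then $S\setminus T$ and $T\setminus S$ are
nonempty. Consider
\[
\tau=\bigl(S\cap T,\ T\setminus S,\ S\setminus T,\ [n]\setminus(S\cup T)\bigr),
\]
where the first or last block is omitted if it is empty. The cuts $S\cap T$ and
$S\cup T$, as far as they are present, are $S$-ascents and do not lie in $\cF$.
The only other cut is $T$, which is not an $S$-ascent and lies in $\cF$. By
\eqref{eq:coeff} the coefficient of $\tau$ in $z\qm\eta_S$ is $-1$. This
contradicts $S\in\cF$.
\end{proof}

\begin{remark}
The number $(k-1)!$ in \ref{it:bound} is also an eigenvalue multiplicity in the
theorem of Bidigare, Hanlon and Rockmore \cite{BHR99}. The connection between Lie
elements and the Solomon-Tits algebra is developed in \cite{AM17}.
\end{remark}

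\begin{corollary}\label{cor:two}
Let $n\ge2$. No normalized $z\in\cT_n$ satisfies $z\qm\eta=0$ for all $\eta$
with two blocks. Two normalized elements $z,z'$ have the property that each such
$\eta$ annihilates one of them if and only if $z=D_\cF$ and $z'=D_{\cF'}$ for a
pair of opposite precells.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:opt}\ref{it:bound}, a normalized element is annihilated by
at most one of $\eta_S$ and $\eta_{[n]\setminus S}$. If $z,z'$ have the stated
property, then each of them is annihilated by exactly one, and not by the same
one. Now apply Theorem~\ref{thm:opt}\ref{it:class}. The converse is
Lemma~\ref{lem:EGS}.
\end{proof}

\begin{remark}\
\begin{enumerate}
\item Choose a pair of opposite precells on every finite subset of $\N$. Every
cut belongs to one member of the pair, so the proof of Theorem~\ref{thm:main}
gives an independence criterion for each such choice.
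\item The cumulant \eqref{eq:K} is the only extensive one
\cite[Theorem~3.6]{HL}. For the corresponding $z$ and any $\eta$, the
coefficient of $\eta$ in $z\qm\eta$ is $1/|\eta|$
\cite[Proposition~5.19]{HL}. So extensivity excludes universal vanishing for
every single type $\eta$.
\end{enumerate}
\end{remark}

One family of cumulants does not suffice even if it is adapted to a particular
system.

\begin{prop}
For every ordered set partition $\pi$ let $z^\pi$ be $\pi$ plus a combination of
partitions $\sigma<\pi$. Suppose that, in a spreadability system $\cS$, we have
$\phi_{z^\pi}(X_1^{(i_1)},\dots,X_n^{(i_n)})=0$ whenever $\pi$ has a mixed
block. Then $\cS$ is an exchangeability system.
\end{prop}

\begin{proof}
By triangularity we can write $\one_n=\sum_\pi c_\pi z^\pi$. If
$\bar\pi\le\bar\eta$, then $z^\pi\qm\eta=z^\pi$. Otherwise
$\phi_{z^\pi\qm\eta}=0$ by assumption. Hence
$\phi_\eta=\phi_{\one_n\qm\eta}=\sum_{\bar\pi\le\bar\eta}c_\pi\phi_{z^\pi}$,
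which depends only on $\bar\eta$.
\end{proof}

\subsection{The number of optimal cumulants}

There are at most $2^{2^{n-1}}$ precells on $[n]$ by \ref{P1}. The true number
is also doubly exponential.

\begin{prop}
For $n\ge4$ and $1\le k\le n-3$ there are at least $2^{\binom{n-2}{k}}$ precells
on $[n]$.
\end{prop}

\begin{proof}
Give the elements of $[n-2]$ weight $1$, and give $n-1$ and $n$ the weights $-k$
and $-(n-2-k)$. Write $x(S)$ for the total weight of $S$, so that $x([n])=0$.
The splits of weight zero are the sets $K\cup\{n-1\}$ with $K\subseteq[n-2]$ and
$|K|=k$, and their complements. Let $\cF$ consist of all splits of positive
weight and one arbitrarily chosen set from each of these $\binom{n-2}{k}$ pairs.
Then \ref{P1} holds.

For \ref{P2} let $S\ne T$ be in $\cF$. It suffices to show that $S\cap T$ or
$S\cup T$ has positive weight. Since $x(S\cap T)+x(S\cup T)=x(S)+x(T)$, we may
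assume that $x(S)=x(T)=0$. If $S$ and $T$ contain the same element of
$\{n-1,n\}$, then $x(S\cup T)>0$. If not, then $S\cap T\subseteq[n-2]$. This set
is nonempty because $|S|+|T|=n$ and $T$ is not the complement of $S$. Hence
$x(S\cap T)>0$.
\end{proof}

\section{Nonvanishing of Goldberg coefficients}\label{sec:gold}

\subsection{Symmetric and sporadic zeros}

Let $w=w_1\dots w_s$ be a word in positive integers. Denote by $\asc(w)$ and
$\des(w)$ the number of positions with $w_i<w_{i+1}$ and $w_i>w_{i+1}$
respectively. A \emph{run} is a maximal constant factor of $w$. If the runs have
lengths $q_1,\dots,q_r$, then $r=\asc(w)+\des(w)+1$. The coefficient of
$a_{w_1}\cdots a_{w_s}$ in $\log(e^{a_1}e^{a_2}\cdots)$ is
\begin{equation}\label{eq:gold}
g(w)=\int_{-1}^0x^{\des(w)}(1+x)^{\asc(w)}\prod_{i=1}^r\frac{P_{q_i}(x)}{q_i!}\,dx,
\qquad
P_q(x)=\sum_{h\in\mathfrak S_q}x^{\des(h)}(1+x)^{\asc(h)};
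\end{equation}
see \cite{Gol56} and \cite[Theorem~3.11]{Reu93}. The polynomial $P_q$ has degree
$q-1$, with $P_1=1$ and $P_2=2x+1$. Reversing the permutations $h$ shows that
$P_q(-1-x)=(-1)^{q-1}P_q(x)$.

For $\bar\tau\le\bar\eta$, the weight $g(\tau,\eta,\one_n)$ in \eqref{G} equals
$g(w)$, where $w_i$ is the number of the block of $\eta$ containing the $i$th
block of $\tau$ \cite[Proposition~5.21]{HL}.

\begin{definition}
A word is \emph{symmetric} if it has even length and $\asc(w)=\des(w)$. A
\emph{sporadic zero} is a word which is not symmetric and satisfies $g(w)=0$.
\end{definition}

Symmetric words have $g(w)=0$; this also follows from \eqref{eq:gj} below.
Sporadic zeros do exist, for instance the words $1^{2m+1}2$ with $m\ge1$
\cite{VV16}.

\begin{theorem}\label{thm:gold}
For every $\delta>0$ there is a constant $C_\delta$ with the following property.
If a multiset of size $s\ge2$ contains two different letters with multiplicity
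at least $\delta s$ each, then the proportion of sporadic zeros among its
permutations is at most $C_\delta\,s^{-1/2}\log^2s$.
\end{theorem}

To apply this to \eqref{G}, fix a set partition $\rho\le\bar\eta$ with $s$
blocks. Its $s!$ orderings $\tau$ produce all permutations of one multiset, each
equally often. Suppose that two blocks of $\eta$ contain at least $\delta s$
blocks of $\rho$ each. Then almost every such $K_\tau$ occurs in the expansion
of $K_n$, unless its word is symmetric. For odd $s$ there are no symmetric words.

\subsection{Switching classes}

We group the words into classes on which $g$ is a moment sequence. The following
consequence of Descartes' rule of signs is classical, cf.\ \cite[Part~V]{PS76}.

\begin{lemma}\label{lem:desc}
Let $t$ be positive, continuous and strictly increasing on $(0,1)$, and let
$h\ne0$ be a polynomial with at most $Z$ distinct zeros in $(0,1)$. Then
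$\int_0^1t(y)^jh(y)\,dy$ vanishes for at most $Z$ of the integers $j\ge0$ for
which it converges absolutely.
\end{lemma}

\begin{proof}
Let $y_1<\dots<y_m$ be the points of $(0,1)$ where $h$ changes sign, so that
$m\le Z$. Suppose that the integral vanishes for $j_0<\dots<j_m$. There is a
nonzero real polynomial $f(u)=\sum_{i=0}^mc_iu^{j_i}$ vanishing at
$t(y_1),\dots,t(y_m)$. By Descartes' rule it has at most $m$ positive zeros,
counted with multiplicity. So these zeros are simple and there are no others.
Hence $f(t(y))h(y)$ has constant sign and only finitely many zeros in $(0,1)$.
But its integral is zero, a contradiction.
\end{proof}

\begin{definition}
Fix letters $a<b$. The \emph{windows} of a word of length $s$ are the factors at
positions $6i-5,\dots,6i$, where $1\le i\le\lfloor s/6\rfloor$. A window is
\emph{active} if it reads
\[
ababab\qquad\text{or}\qquad abbaab .
\]
To \emph{switch} an active window is to replace one of these words by the other.
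The \emph{switching class} of a word with $M$ active windows consists of the
$2^M$ words obtained by switching some of them. Its \emph{ground word} is the
member in which all active windows read $ababab$.
\end{definition}

Switching preserves the multiset of letters. Both patterns begin and end with
$ab$, so the runs containing the first and the last letter of a window are
unchanged. Passing from $ababab$ to $abbaab$ removes one ascent and one descent,
and replaces four runs of length $1$ by two runs of length $2$. In particular,
either all words of a class are symmetric or none is.

\begin{prop}\label{prop:class}
Consider a nonsymmetric switching class with $M\ge1$ active windows whose ground
word has no run longer than $Q$. The proportion of words with $g(w)=0$ in this
class is at most $Q^2/(4\sqrt M)$.
\end{prop}

\begin{proof}
Let the ground word have $A$ ascents, $D$ descents and run lengths
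$q_1,\dots,q_r$. Note that $A,D\ge M$. Substitute $y=2x+1$ in \eqref{eq:gold}.
Each switch multiplies the integrand by
\[
\frac{(P_2(x)/2)^2}{x(1+x)}=-t(y),\qquad t(y)=\frac{y^2}{1-y^2}.
\]
Put $F(y)=\prod_iP_{q_i}(\frac{y-1}2)$, so that $F(-y)=(-1)^{s-r}F(y)$. Let $w$
arise from the ground word by $j$ switches. Folding the integral over $[-1,1]$
at the origin gives
\begin{equation}\label{eq:gj}
g(w)=(-1)^jc\int_0^1t(y)^jF(y)G(y)\,dy,
\end{equation}
where $c\ne0$ does not depend on $j$ and
\[
G(y)=(1-y)^D(1+y)^A+(-1)^{s-r}(1+y)^D(1-y)^A .
\]
The polynomial $G$ has no zero in $(0,1)$ unless $A=D$ and $s-r$ is odd, in
which case $G=0$. Since $r=A+D+1$, this exception occurs exactly for symmetric
classes.

Each polynomial $P_q(\frac{y-1}2)$ is even or odd and has degree $q-1$, so it
has at most $(q-1)/2$ positive zeros. Repeated factors contribute no new zeros.
Hence $FG$ has at most $\sum_{q\le Q}(q-1)/2\le Q^2/4$ distinct zeros in
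$(0,1)$. By Lemma~\ref{lem:desc}, the integral \eqref{eq:gj} vanishes for at
most $Q^2/4$ values of $j$. Each value of $j$ accounts for a proportion
$\binom Mj2^{-M}\le1/\sqrt M$ of the class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gold}]
We may assume that $s$ is large in terms of $\delta$. Let $a<b$ be letters with
multiplicities $us$ and $vs$, where $u,v\ge\delta$. Let $w$ be a uniformly
random permutation of the multiset.

Write $(x)_k=x(x-1)\cdots(x-k+1)$. A given window is active with probability
\[
2\,\frac{(us)_3(vs)_3}{(s)_6}=2u^3v^3+O(1/s),
\]
and two given windows are both active with probability
\[
4\,\frac{(us)_6(vs)_6}{(s)_{12}}=4u^6v^6+O(1/s).
\]
So the number $M$ of active windows has mean $u^3v^3s/3+O(1)$ and variance
$O(s)$. By Chebyshev's inequality, $M\ge\delta^6s/6$ with probability
$1-O_\delta(1/s)$.

Let $Q=\lceil2\delta^{-1}\log s\rceil$. Every letter $c$ has relative frequency
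$f_c\le1-\delta$. Hence $Q+1$ given positions carry the same letter with
probability at most
\[
\sum_cf_c^{Q+1}\le(1-\delta)^Q\le s^{-2}.
\]
With probability at least $1-1/s$ the word $w$ therefore has no run longer than
$Q$, and then the same is true of its ground word.

The switching classes partition the permutations of the multiset. We have shown
that the classes with $M\ge\delta^6s/6$ whose ground word has no run longer than
$Q$ cover all but a proportion $O_\delta(1/s)$ of them. By
Proposition~\ref{prop:class}, the sporadic zeros in each of these classes have
proportion at most $Q^2/(4\sqrt{\delta^6s/6})=O_\delta(s^{-1/2}\log^2s)$.
\end{proof}

\subsection{The Campbell-Baker-Hausdorff series}

\begin{corollary}
Fix $m\ge2$, and let $N_m(s)$ be the number of words of length $s$ with nonzero
coefficient in $\log(e^{a_1}\cdots e^{a_m})$. As $s\to\infty$,
\[
\frac{N_m(s)}{m^s}=O\Bigl(\frac{\log^2s}{\sqrt s}\Bigr)+
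\begin{cases}
1/2&\text{if $m=2$ and $s$ is even,}\\
1&\text{otherwise.}
\end{cases}
\]
In particular $\liminf_{s\to\infty}N_2(s)/2^s=1/2$.
\end{corollary}

\begin{proof}
Choose $w\in[m]^s$ uniformly at random. With probability $1-O(1/s)$ the letters
$1$ and $2$ both occur at least $s/(2m)$ times. Given its multiset of letters,
$w$ is a uniform permutation. By Theorem~\ref{thm:gold} it is a sporadic zero
with probability $O(s^{-1/2}\log^2s)$.

It remains to count symmetric words, and there are none for odd $s$. For $m=2$
and even $s$ they are the words whose first and last letters agree, that is, one
half of all words. For $m\ge3$ we use windows of length $4$ and the switch
$1231\leftrightarrow1321$, which changes $\asc-\des$ by $2$. With probability
$1-O(1/s)$ there are $M\ge s/(4m^4)$ windows of this kind. In the corresponding
class, $\asc=\des$ holds for at most one value of the number of windows reading
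$1321$. So symmetric words have proportion $O(s^{-1/2})$.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}[label=\arabic*.]
\item If $z$ is normalized, is the family $\{S:z\qm\eta_S=0\}$ always contained
in a precell? Theorem~\ref{thm:opt} settles the case in which it has the largest
possible size.
\item Determine the asymptotics of the logarithm of the number of precells.
\item Is the proportion of sporadic zeros exponentially small in $s$?
\end{enumerate}

\appendix
\section{Ordered set partitions}\label{app}

\subsection{The Solomon-Tits algebra}

An \emph{ordered set partition} of a finite set $V$ is a sequence
$\pi=(P_1,\dots,P_p)$ of disjoint nonempty blocks with union $V$. We write
$|\pi|=p$ and denote by $\bar\pi$ the underlying set partition. The set of all
such $\pi$ is $\OP_V$, and $\one_V=(V)$. For $V=\emptyset$ the symbol $\one_V$
stands for the empty sequence, and for $V=[n]$ we use the index $n$. The set
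partitions of $[n]$ form the lattice $\SP_n$ under refinement.

We write $\sigma\le\pi$ if $\pi$ arises from $\sigma$ by merging consecutive
blocks. The \emph{ordered kernel} $\kappa(\ui)$ lists the level sets of
$k\mapsto i_k$ by increasing value. The \emph{restriction} $\sigma\restr_P$ is
obtained by intersecting all blocks with $P$ and dropping empty sets. The
\emph{concatenation} of ordered partitions of disjoint sets is written
$\sigma\cat\tau$. The \emph{quasi-meet}
\[
\pi\qm\eta=\eta\restr_{P_1}\cat\cdots\cat\eta\restr_{P_p}
\]
is associative with unit $\one_V$. Its monoid algebra is the \emph{Solomon-Tits
algebra} $\cT_V=\C\,\OP_V$, and concatenation is extended bilinearly. The
underlying partition of $\pi\qm\eta$ is $\bar\pi\wedge\bar\eta$, and
$\pi\qm\eta=\pi$ if $\bar\pi\le\bar\eta$. For $z_j\in\cT_{P_j}$ we have
\begin{equation}\label{eq:cat}
(z_1\cat\cdots\cat z_p)\qm\eta
=(z_1\qm\eta\restr_{P_1})\cat\cdots\cat(z_p\qm\eta\restr_{P_p}).
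\end{equation}

A \emph{split} of $V$ is a nonempty proper subset $S$, and we put
$\eta_S=(S,V\setminus S)$. The \emph{cuts} of $\tau=(T_1,\dots,T_k)$ are the
splits $T_1\cup\dots\cup T_j$ with $1\le j<k$. They form a set $\Cut(\tau)$ which
determines $\tau$. For $U\subseteq\Cut(\tau)$ let $\tau\setminus U$ be the
ordered set partition with cuts $\Cut(\tau)\setminus U$. If $S\in\Cut(\eta)$,
then $\eta_S\qm\eta=\eta$.

Suppose that $\bar\tau\le\bar\eta_S$. The cut between $T_j$ and $T_{j+1}$ is an
\emph{$S$-ascent} if $T_j\subseteq S$ and $T_{j+1}\cap S=\emptyset$. Let
$\Asc_S(\tau)$ be the set of $S$-ascents. The next lemma is the two-block case
of \cite[Lemma~5.18]{HL}.

\begin{lemma}\label{lem:fibre}
For $z\in\cT_V$, the coefficient of $\tau$ in $z\qm\eta_S$ is
$\sum_{U\subseteq\Asc_S(\tau)}z_{\tau\setminus U}$ if $\bar\tau\le\bar\eta_S$,
and zero otherwise.
\end{lemma}

\begin{proof}
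To form $\sigma\qm\eta_S$, one replaces each block $P$ which meets both $S$ and
its complement by $P\cap S$ followed by $P\setminus S$. So
$\sigma\qm\eta_S=\tau$ holds if and only if $\bar\tau\le\bar\eta_S$ and $\sigma$
arises from $\tau$ by merging some pairs of blocks separated by $S$-ascents. Two
consecutive cuts are never both $S$-ascents, so any subset of $\Asc_S(\tau)$ can
be removed in this way.
\end{proof}

\subsection{Precells}\label{app:precell}

For a family $\cF$ of splits of $V$ with indicator function $\chi$, put
\[
D_\cF=\sum_{\substack{\sigma\in\OP_V\\ \Cut(\sigma)\subseteq\cF}}(-1)^{|\sigma|-1}\sigma
=\sum_{\sigma\in\OP_V}\Bigl(\prod_{C\in\Cut(\sigma)}(-\chi(C))\Bigr)\sigma .
\]
By Lemma~\ref{lem:fibre}, for $\bar\tau\le\bar\eta_S$ the coefficient of $\tau$
in $D_\cF\qm\eta_S$ is
\begin{equation}\label{eq:coeff}
\prod_{C\in\Cut(\tau)\setminus\Asc_S(\tau)}(-\chi(C))
\prod_{C\in\Asc_S(\tau)}(1-\chi(C)).
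\end{equation}

\begin{definition}[{\cite{EGS76}, \cite[Definition~2.4]{Eps16}}]
A family $\cF$ of splits of $V$ is a \emph{precell} if
\begin{enumerate}[label=\rm(P\arabic*),leftmargin=1.3cm]
\item\label{P1} for each split $S$, exactly one of $S$ and $V\setminus S$ lies in
$\cF$;
\item\label{P2} if $S,T\in\cF$, then $S\cap T\in\cF$ or $S\cup T\in\cF$.
\end{enumerate}
The complements of the members of $\cF$ form the \emph{opposite} precell.
\end{definition}

\begin{example}\label{ex:pointed}
The splits containing $\min V$ are closed under intersection and form a precell
with $D_\cF=\ell_V$. For the opposite precell, $D_\cF=r_V$.
\end{example}

The following result is due to Epstein, Glaser and Stora \cite{EGS76}; see
\cite[Lemma~2.4]{Eps16}, where the product is written in the reverse order. We
include a proof for completeness.

\begin{lemma}\label{lem:EGS}
If $\cF$ is a precell and $\eta$ has a cut in $\cF$, then $D_\cF\qm\eta=0$.
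\end{lemma}

\begin{proof}
Let $S\in\cF$ be a cut of $\eta$. Since $\eta=\eta_S\qm\eta$, it suffices to show
that $D_\cF\qm\eta_S=0$. Suppose that \eqref{eq:coeff} is nonzero for some
$\tau$. Then no $S$-ascent of $\tau$ lies in $\cF$, and all other cuts do.

Let $G_1,\dots,G_m$ be, from left to right, the unions of the maximal strings of
consecutive blocks of $\tau$ contained in $S$. Let $U_j$ be the union of all
blocks preceding $G_j$, and put $W_j=U_j\cup G_j$. The set $U_j$ is a cut which
is not an $S$-ascent, so $U_j\in\cF$, except that $U_1$ may be empty. The set
$W_j$ is an $S$-ascent or equals $V$, so $W_j\notin\cF$.

We show by induction that $S\cup U_j\in\cF$. For $j=1$, either $U_1=\emptyset$,
or \ref{P2} applies because $S\cap U_1=\emptyset\notin\cF$. If $j<m$ and
$S\cup U_j\in\cF$, then $(S\cup U_j)\cap U_{j+1}=W_j\notin\cF$, and \ref{P2}
gives $S\cup U_{j+1}\in\cF$. Finally $W_m=S\cup U_m\in\cF$, a contradiction.
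\end{proof}

\end{document}
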